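# A coupon-collector proof of the ergodic law of series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downarowicz and Lacroix proved that in an ergodic process of positive entropy, the distribution function of the normalized hitting time of most long words is at most $1-e^{-t}+\varepsilon$. We give a short proof. It rests on a coupon-collector inequality for words with a common prefix, and on the martingale convergence theorem. The proof extends to countable alphabets and to non-ergodic processes. We also give a short proof of their second theorem, that strong attracting is typical.

## 1. Introduction

Let $\mathcal A$ be a finite alphabet, $\sigma$ the left shift on $\mathcal A^{\mathbb Z}$, and $\mu$ a shift-invariant probability measure. Write $x[i,j)=x_i\dots x_{j-1}$. For a word $C$ of length $n$, put
$$
\mu(C)=\mu\{x[0,n)=C\},\qquad \tau_C(x)=\inf\{j\ge1:\ x[j,j+n)=C\}.
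$$
If $\mu(C)>0$, let $F_C(t)=\mu\{\mu(C)\tau_C\le t\}$. Such a word is **$\varepsilon$-repelling** if $F_C(t)\ge 1-e^{-t}+\varepsilon$ for some $t>0$. Equivalently,
$$
\mu\{\tau_C>T\}\le e^{-\mu(C)T}-\varepsilon\quad\text{for some real }T>0. \tag{1}
$$
Let $\rho_n(\varepsilon)$ be the total measure of the $\varepsilon$-repelling words of length $n$.

**Theorem 1** (Downarowicz–Lacroix [DL, Theorem 1]). *If $\mu$ is ergodic and has positive entropy, then $\rho_n(\varepsilon)\to0$ as $n\to\infty$, for every $\varepsilon>0$.*

### Previous work

The proof in [DL] writes a long word as $Ba$, where the suffix $a$ has a fixed length. Its main step shows that the suffix following $B$ is almost independent of the past and of many *future* return times of $B$, jointly. This requires:

- an entropy estimate conditional on the past and on a periodic subset of the future;
- the Ornstein–Weiss return time theorem;
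- a Fubini argument to choose the period of that subset.

The proof also uses the Shannon–McMillan–Breiman theorem, $\varepsilon$-independence, induced processes, and the relation between return times and hitting times. Expositions appear in Downarowicz's book [D, Chapter 5] and in Unterlercher's thesis [U]. To my knowledge, no essentially different proof has been published.

### What is new

Theorem 1 is not new, but the proof is. It shows that independence from future return times is unnecessary, and it uses none of the ingredients just listed.

The idea is to treat many words $Ba$ with the same prefix $B$ together. Each occurrence of $B$ draws a coupon $a$. If the coupons are about equally likely given the past, then the logarithm of the number of missing coupons decreases at mean rate at most about $\mu(Ba)$. This holds however the times of later draws depend on earlier coupons. By Jensen's inequality, the expected fraction of coupons missing at time $T$ is at least about $e^{-\mu(Ba)T}$ (Lemma 1). Hence only boundedly many of these words can repel (Lemma 2). Positive entropy makes each of them a negligible part of $B$ (Lemma 3).

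The complete proof is Section 2. Section 3 records the extension to countable alphabets and non-ergodic measures. Section 4 is independent of the rest and proves [DL, Theorem 2].

The decomposition $Ba$ is taken from [DL]. Taking the logarithm of the number of missing coupons is a form of the classical coupon-collector computation [F, §IX.3], familiar also from multiplicative drift analysis [DJW].

Besides Jensen's inequality and Fatou's lemma, Section 2 uses three textbook facts. Let $\mathcal F_j$ be the $\sigma$-field generated by the coordinates $x_i$ with $i<j$.

- *Lévy's martingale theorem.* For bounded measurable $f$, we have $E(f\mid x[-n,0))\to E(f\mid\mathcal F_0)$ a.e.
- The entropy of the process equals $H(x_0\mid\mathcal F_0)$.
- In an ergodic system, almost every forward orbit visits a given set of positive measure infinitely often.

## 2. Proof of Theorem 1

Fix $r\ge1$. For $a\in\mathcal A^r$ let
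$$
g_a=\mu\big(x[0,r)=a\mid\mathcal F_0\big).
$$
For a word $B$ of length $n$, let $B_j$ be the event $\{x[j-n,j)=B\}$, which belongs to $\mathcal F_j$. For a nonempty set $S\subset\mathcal A^r$ define
$$
\lambda(B,S)=\int_{B_0}\max_{a\in S}g_a\,d\mu .
$$
This quantity increases with $S$, and $\lambda(B,\{a\})=\mu(Ba)$.

Call $B$ **$r$-separated** if two distinct occurrences of $B$ in any sequence start at least $r$ places apart.

**Lemma 1** (coupon-collector inequality). *If $B$ is $r$-separated and $S\subset\mathcal A^r$ is nonempty, then for every $T\ge0$,*
$$
\frac1{|S|}\sum_{a\in S}\mu\{\tau_{Ba}>T\}\ \ge\ e^{-\lambda(B,S)T}-\frac1{|S|}.
$$

*Proof.* Replacing $T$ by $\lfloor T\rfloor$ only strengthens the claim, so let $T$ be an integer. Write $\lambda=\lambda(B,S)$.

Say that $a$ is *collected at time $j$* if $B_j$ occurs and $x[j,j+r)=a$. Let $M_j$ be the set of $a\in S$ not collected at any of the times $1,\dots,j$, with $M_j=S$ for $j\le0$. By stationarity,
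$$
E|M_T|=\sum_{a\in S}\mu\{\tau_{Ba}>T\}.
$$

Fix $j\ge1$ and consider
$$
\Delta_j=\log(1+|M_{j-1}|)-\log(1+|M_j|).
$$
The random set $M=M_{j-r}$ is $\mathcal F_j$-measurable. On $B_j$ we have $M_{j-1}=M$, because separation excludes $B_i$ for $j-r<i<j$. So $\Delta_j=0$ unless $B_j$ occurs and $x[j,j+r)\in M$. In that case
$$
\Delta_j=\log\Big(1+\frac1{|M|}\Big)\le\frac1{|M|}.
$$
Therefore, reading an average over the empty set as $0$,
$$
E(\Delta_j\mid\mathcal F_j)\ \le\ 1_{B_j}\,\frac1{|M|}\sum_{a\in M}g_a\circ\sigma^j\ \le\ \Big(1_{B_0}\max_{a\in S}g_a\Big)\circ\sigma^j .
$$
Thus $E\Delta_j\le\lambda$. Summing over $j=1,\dots,T$ and using Jensen's inequality,
$$
\log(1+E|M_T|)\ \ge\ E\log(1+|M_T|)\ \ge\ \log(1+|S|)-\lambda T .
$$
Hence $E|M_T|\ge|S|e^{-\lambda T}-1$. ∎

**Lemma 2.** *Let $k\ge3/\varepsilon$ be an integer, let $B$ be $r$-separated, and let $S\subset\mathcal A^r$ be a nonempty set such that*
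$$
\lambda(B,S)\le\Big(1+\frac1k\Big)\mu(Ba)\quad\text{for all }a\in S. \tag{2}
$$
*Then $Ba$ is $\varepsilon$-repelling for at most $k^2$ elements $a\in S$.*

*Proof.* Write $\lambda=\lambda(B,S)$. For each $a\in S$ such that $Ba$ is $\varepsilon$-repelling, choose a time $T_a$ as in (1). With $u=\mu(Ba)T_a$, condition (2) gives
$$
e^{-\lambda T_a}\ge e^{-u}e^{-u/k}\ge e^{-u}(1-u/k)\ge e^{-u}-1/k .
$$
So (1) yields $\mu\{\tau_{Ba}>T_a\}\le e^{-\lambda T_a}-2/k$.

Sort these $a$ into $k$ classes, according to which of the intervals $(\frac{i-1}k,\frac ik]$, $1\le i\le k$, contains $e^{-\lambda T_a}$. Let $S'$ be a nonempty class, and put $T=\max_{a\in S'}T_a$. For every $a\in S'$,
$$
\mu\{\tau_{Ba}>T\}\ \le\ e^{-\lambda T_a}-\frac2k\ \le\ e^{-\lambda T}-\frac1k\ \le\ e^{-\lambda(B,S')T}-\frac1k .
$$
Averaging over $a\in S'$ and applying Lemma 1 to $S'$ gives $|S'|\le k$. ∎

So far we have used only stationarity. Ergodicity and positive entropy enter through the following standard observation. Let
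$$
p_r(x)=g_{x[0,r)}(x)
$$
be the conditional probability, given the past, of the $r$ symbols that actually follow.

**Lemma 3.** *Suppose that $\mu$ is ergodic and has positive entropy. Then for almost every $x$:*

*(a) $p_r(x)\to0$ as $r\to\infty$;*

*(b) for each $r$, the word $x[-n,0)$ is $r$-separated for all large $n$.*

*Proof.* (a) By Lévy's theorem and telescoping, almost everywhere
$$
p_r(x)=\lim_{n\to\infty}\frac{\mu(x[-n,r))}{\mu(x[-n,0))}=\prod_{i=0}^{r-1}p_1(\sigma^ix). \tag{3}
$$
The entropy is $-\int\log p_1\,d\mu>0$, so $\{p_1\le c\}$ has positive measure for some $c<1$. Almost every orbit visits this set infinitely often. All factors in (3) are at most $1$, so the product tends to $0$.

(b) By (3), $p_r(x)\ge\mu(\{x\})$ a.e. So (a) shows that $\mu$ has no atoms.

If $x[-n,0)$ is not $r$-separated, then for some $1\le d<r$ we have $x_i=x_{i-d}$ whenever $-n+d\le i<0$. If this happens for infinitely many $n$, then for some $d\ge 1$ the point $x$ lies in
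$$
D_d=\{x:\ x_i=x_{i-d}\text{ for all }i<0\}.
$$
The sets $\sigma^{-j}D_d$ all have the same measure. As $j\to\infty$ they decrease to the countable set $\{x:\sigma^dx=x\}$. Hence $\mu(D_d)=0$. ∎

**Proof of Theorem 1.** Fix an integer $k\ge3/\varepsilon$, a number $\delta>0$, and $r\ge1$. Conditioning on $\mathcal F_0$ gives $\rho_{n+r}(\varepsilon)=\int f_n\,d\mu$, where
$$
f_n(x)=\sum_{a\in\mathcal A^r}g_a(x)\,1\{\text{the word }x[-n,0)\,a\text{ is }\varepsilon\text{-repelling}\}.
$$
By Lévy's theorem, for almost every $x$ and every nonempty $S\subset\mathcal A^r$,
$$
\frac{\lambda(x[-n,0),S)}{\mu(x[-n,0))}\longrightarrow\max_{a\in S}g_a(x)\qquad(n\to\infty). \tag{4}
$$

Fix $x$ satisfying (4) and Lemma 3(b). Put $\theta=k/(k+1)$, and divide the words $a$ with $0<g_a(x)\le\delta$ into the classes
$$
S_j=\{a:\ \delta\theta^{j+1}<g_a(x)\le\delta\theta^j\},\qquad j\ge0 .
$$
Every $a\in S_j$ satisfies the strict inequality
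$$
\max_{b\in S_j}g_b(x)<\Big(1+\frac1k\Big)g_a(x).
$$
Apply (4) to each nonempty $S_j$ and to its singletons. For all large $n$, condition (2) then holds with $B=x[-n,0)$ and $S=S_j$, and this $B$ is $r$-separated. By Lemma 2, the class $S_j$ contributes at most $k^2\delta\theta^j$ to $f_n(x)$.

Only finitely many classes are nonempty, and $\sum_j\theta^j=k+1$. Hence
$$
\limsup_{n\to\infty}f_n(x)\ \le\ k^2(k+1)\delta+\sum_a g_a(x)\,1\{g_a(x)>\delta\}. \tag{5}
$$
The last sum equals $\mu(p_r>\delta\mid\mathcal F_0)$. Since $0\le f_n\le1$, Fatou's lemma applied to $1-f_n$ gives
$$
\limsup_{n\to\infty}\rho_n(\varepsilon)\ \le\ k^2(k+1)\delta+\mu\{p_r>\delta\}.
$$
Let $r\to\infty$, using Lemma 3(a), and then let $\delta\to0$. ∎

## 3. An extension

**Theorem 1′.** *Let $\mathcal A$ be finite or countable, and let $\mu$ be shift-invariant. Suppose that $\{p_1<1\}$ meets every invariant set of positive measure in a set of positive measure. Then $\rho_n(\varepsilon)\to0$ for every $\varepsilon>0$.*

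For ergodic $\mu$, the hypothesis says that $H(x_0\mid\mathcal F_0)>0$, with the value $+\infty$ allowed.

*Proof.* By hypothesis, almost every orbit visits $\{p_1<1\}$, and hence visits $\{p_1\le c\}$ for some rational $c<1$. By Poincaré recurrence it does so at infinitely many positive times. So (3) gives Lemma 3(a), and (b) follows as before.

Lemmas 1 and 2 hold with the same proofs for finite sets $S$. There are countably many such sets, so (4) holds a.e. for all of them at once. Each $S_j$ is finite because $\sum_ag_a(x)=1$.

Infinitely many $S_j$ may now be nonempty. However, those with $j>J$ contribute at most $\sum_{j>J}\sum_{a\in S_j}g_a(x)$ to $f_n(x)$. This bound does not depend on $n$ and tends to $0$ as $J\to\infty$. So (5) still holds, and the proof ends as before. ∎

## 4. Strong attracting is typical

Let $\phi$ be a measure-preserving transformation of a standard probability space $(X,\nu)$, and let $2\le m\le\aleph_0$. View a partition into at most $m$ sets as a measurable map $P:X\to\{i\in\mathbb Z:0\le i<m\}$. These partitions form a Polish space under the Rokhlin distance $\nu\{P\ne Q\}$. One may also minimize this distance over relabellings; the proof below applies to both conventions.

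The symbols $\mu(B)$, $\tau_B$ and $F_B$ now refer to the process $(P\circ\phi^j)_j$. Following [DL], call $P$ **strongly attracting** if there are a set $\mathbb N'\subset\mathbb N$ of upper density $1$ and families $\mathcal B_n$ of words of length $n$ such that, as $n\to\infty$ in $\mathbb N'$,
$$
\sum_{B\in\mathcal B_n}\mu(B)\to1\qquad\text{and}\qquad\sup_{B\in\mathcal B_n}F_B(t)\to0\quad\text{for every }t .
$$

**Theorem 2.** *If $\phi$ is aperiodic, in particular if it is ergodic with positive entropy, then the strongly attracting partitions contain a dense $G_\delta$ set.*

The positive-entropy case is [DL, Theorem 2]. Downarowicz, Lacroix and Léandri [DLL] removed the entropy assumption for finite $m$. We keep the strategy of these papers, which is to perturb the partition so that a long word reveals which zone of a tower it was read in. The simplification is to encode the zone by the longest run of ones, and to bound the measures of words from below by counting. This removes the need for semiperiodic markers, specially chosen rare words and the ergodic theorem.

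We use *Rokhlin's lemma*: if $\phi$ is aperiodic, then for every $\ell\ge1$ and $\eta>0$ there are disjoint sets $L_0,\dots,L_{\ell-1}$ of total measure greater than $1-\eta$, with $L_j=\phi^{-1}L_{j+1}$ for $j<\ell-1$. See [AC] for a version that does not assume invertibility.

*Proof.* For $k\ge2$ let $I_k=[2k^3,2k^4]\cap\mathbb N$. Let $\mathcal U_k$ be the set of partitions for which there is an integer $T\ge1$ with the following property: for every $n\in I_k$, the words $B$ of length $n$ satisfying
$$
\mu(B)>k/T\qquad\text{and}\qquad\mu\{\tau_B\le T\}<2/k \tag{6}
$$
have total measure greater than $1-2/k$.

Membership in $\mathcal U_k$ is witnessed by finitely many strict inequalities for probabilities of events that depend on finitely many coordinates. So $\mathcal U_k$ is open.

Condition (6) implies $F_B(k)<2/k$, and any union of infinitely many $I_k$ has upper density $1$. Hence every partition in the $G_\delta$ set $\bigcap_K\bigcup_{k\ge K}\mathcal U_k$ is strongly attracting.

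Finite-valued partitions are dense. By Baire's theorem, it therefore suffices to show that every $P$ with values in $\{0,\dots,q-1\}$, where $2\le q\le m$ is finite, lies within distance $2/k$ of $\mathcal U_k$.

Put
$$
T=k^2q^{2k^4},\qquad W=T+2k^4,\qquad H=2k^3W .
$$
Take a Rokhlin tower of height $kH$ and measure greater than $1-1/(2k)$. For $1\le i\le k$, *zone $i$* consists of the levels $L_j$ with $(i-1)H\le j<iH$. On a level $L_j$ of zone $i$, let $s=j\bmod k^3$ and define
$$
Q=\begin{cases}1&\text{if }0<s<ik,\\ 0&\text{if }s\notin(0,ik)\text{ and }k\mid s,\\ P&\text{otherwise.}\end{cases}
$$
Outside the tower put $Q=P$. Then $\nu\{P\ne Q\}\le k^2/k^3+1/k=2/k$.

While an orbit climbs zone $i$, its $Q$-name shows the word $0\,1^{ik-1}\,0$ every $k^3$ steps, and all other runs of ones have length at most $k-1$. So in any word of length at least $2k^3$ read within zone $i$, the longest run of ones has length exactly $ik-1$. Such a word determines $i$.

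Let $Z_i$ be zone $i$ without its top $W$ levels. Then
$$
\nu(Z_i)\le\frac1k,\qquad \nu\Big(X\setminus\bigcup_iZ_i\Big)<\frac1{2k}+\frac WH\le\frac1k .
$$
Let $B$ be a word of length $n\in I_k$, and consider the process generated by $Q$. A point of $Z_i$ stays in zone $i$ for the next $W\ge T+n$ steps. So the event $\{\tau_B\le T\}$ meets at most one $Z_i$, and its measure is less than $2/k$.

Finally, the words of length $n$ with $\mu(B)\le k/T$ have total measure at most $q^nk/T\le1/k$. All other words of length $n$ satisfy (6). Hence $Q\in\mathcal U_k$. ∎
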